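\documentclass[amssymb,aps]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}

\begin{document}

\title{Optimal parameter estimation from shadows and strong lensing of nonsingular Kerr--Sen black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Event Horizon Telescope (EHT) has made the shadow a standard tool for estimating black hole parameters, which raises the question of how an error in the shadow propagates to the estimates. We answer it for the rotating, subextremal nonsingular Kerr--Sen black holes, with mass $M$, spin $a$, charge $b$ and regularization parameter $k$, seen at any off-axis inclination $\theta_o$. We show that the shadow is an intersection of discs with explicit radii, and extract seven observables from it. For $k>0$ they determine all five parameters, even when the position and orientation of the black hole on the sky are unknown. On compact parameter sets, including those that reach $k=0$, an error $\varepsilon$ in the contour causes an error of at most $C\varepsilon^{1/6}$ in $k$. The exponent $1/6$ is optimal: arbitrarily close to any rotating Kerr black hole there are pairs whose parameters differ at first order and whose shadows differ only at sixth order. If the mass is known, the inversion is in closed form and the optimal exponent is $1/3$. One strong lensing coefficient raises it to $1/2$, which no observable depending Lipschitz continuously on the exterior metric can improve. We also apply the results to M87*.
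\end{abstract}

\maketitle

\section{Introduction}

The Kerr--Newman black hole \cite{Newman} has a well-known counterpart in low-energy heterotic string theory, found by Sen \cite{Sen}, in which the charge is accompanied by a dilaton and an axion. Both spacetimes contain a curvature singularity. Ghosh \cite{Ghosh} proposed a rotating nonsingular metric by replacing the mass with $Me^{-k/r}$, and Jayawiguna \cite{Jayawiguna} charged it with the Hassan--Sen transformation. The resulting nonsingular Kerr--Sen black hole deviates from Kerr in two ways, through the charge parameter $b$ and through the length $k$. An observational test of the model has to separate the two.

Light passing near the unstable photon orbits is the natural probe. Its study goes back to Darwin \cite{Darwin} and Bardeen \cite{Bardeen}. Virbhadra and Ellis \cite{Virbhadra} analyzed the relativistic images, and Bozza \cite{Bozza} described them by the coefficients of a logarithmic expansion of the deflection angle. Away from the equatorial plane the leading coefficient is replaced by the demagnification exponent of the photon ring \cite{Johnson,GL}. Ghosh, Kumar and Islam \cite{GKI} computed the lensing coefficients and the shadows of nonsingular Kerr--Sen black holes. They observed numerically that the shadow shrinks with $b$ and $k$. Following Refs.~\cite{HiokiMaeda,KumarGhosh}, they also inferred from contour plots that its area and oblateness fix two parameters when the other three are given.

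Since the EHT image of M87* \cite{EHT}, the uniqueness of such estimates has received much attention. Mars, Paganini and Oancea \cite{Mars} had classified the continuous degeneracies of Kerr--Newman--Taub--NUT shadows, and Hioki and Miyamoto \cite{HiokiMiyamoto} studied uniqueness for Kerr--Newman black holes. Recently Hioki \cite{Hioki} proved that, at known mass, any segment of a Kerr shadow contour determines the spin and inclination, whatever its position and orientation. In the opposite direction, different metrics can cast the same shadow \cite{Lima}, and lensing may then distinguish them \cite{Hsiao}. Yan, Li and Yue \cite{Yan} found that the Kerr--Newman and Kerr--Sen charges have the same first-order effect on polar photon ring observables. These works address whether two signals coincide, exactly or to first order. To our knowledge, no optimal error estimate has been established for the inverse problem.

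In this paper we obtain such an estimate for the full five-parameter family. Let $\lambda$ and $\bar\lambda$ be two sets of parameters, and let $\varepsilon$ be the Hausdorff distance between their shadows after the best rigid alignment. Our main result is that, on every compact set of rotating subextremal black holes seen off axis,
\begin{equation}\label{intro}
\max(k,\bar k)^5\,|\lambda-\bar\lambda|\le C\varepsilon ,
\end{equation}
and that the power $5$ cannot be lowered. Thus for $k>0$ the shadow determines all five parameters, with none given in advance. Near the Kerr limit, however, it determines $k$ only to order $\varepsilon^{1/6}$. We also find exactly how much is gained from the mass and from strong lensing (Table~\ref{table}).

Section~\ref{Sec2} recalls the metric and its horizon. The photon orbits and lensing coefficients are treated in Sec.~\ref{Sec3}. In Sec.~\ref{Sec4} we construct the shadow and its observables and show that they are stable. Parameter estimation, the optimality of the exponents and M87* are the subject of Sec.~\ref{Sec5}, and Sec.~\ref{Sec6} concludes.

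\section{Nonsingular Kerr--Sen black hole}\label{Sec2}

The metric of Refs.~\cite{Jayawiguna,GKI} can be written as
\begin{equation}\label{metric}
ds^2=-\Big(1-\frac{2Mw}{\Sigma}\Big)dt^2-\frac{4aMw\sin^2\theta}{\Sigma}\,dt\,d\phi+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\Big(Z+\frac{2Ma^2w\sin^2\theta}{\Sigma}\Big)\sin^2\theta\,d\phi^2,
\end{equation}
where
\begin{equation}
w=re^{-k/r},\quad Z=r^2+a^2+2bw,\quad \Sigma=Z-a^2\sin^2\theta,\quad \Delta=r^2+a^2-2\mu w,\quad \mu=M-b .
\end{equation}
It is the Kerr--Sen metric for $k=0$ and the Kerr metric for $b=k=0$. We divide all lengths by the distance to the observer, so that $M$ is the angular gravitational radius. For $a>0$, $b,k\ge0$ and $0<\theta_o\le\pi/2$ we use the parameters
\begin{equation}
\lambda=(M,\alpha,\chi,b,k),\qquad \alpha=a\sin\theta_o>0,\qquad \chi=a^2\cos^2\theta_o\ge0,
\end{equation}
and we put $\sigma=b+k$.

The optics of this metric is governed by a single function. Let $\tau=k/r$ and $z(r)=r/w'(r)$. For $r\ge k$,
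\begin{equation}\label{zr}
w'=(1+\tau)e^{-\tau},\qquad w'\,\frac{dz}{dr}=1-zw''=1-\frac{\tau^2}{1+\tau}>0,
\end{equation}
so $z(r)$ increases from $ek/2$ to infinity. For $z>ek/2$ we define
\begin{equation}\label{Phi}
\Phi(z)=\max_{r\ge k}\,\big[2zw(r)-r^2\big].
\end{equation}
The maximum is attained where $z(r)=z$, and at that radius
\begin{equation}\label{Phider}
\Phi'=2w,\qquad \Phi''=\frac{2w'^2}{1-zw''}.
\end{equation}
By scaling, $\Phi(z)=z^2\varphi(h)$ with $h=k/z$, where
\begin{equation}
h=\tau(1+\tau)e^{-\tau},\qquad \varphi=(1-\tau^2)e^{-2\tau},\qquad \frac{d\varphi}{dh}=-2e^{-\tau},\qquad \frac{d^2\varphi}{dh^2}=\frac{2}{1+\tau-\tau^2}.
\end{equation}
Since $dh/d\tau>0$ on $[0,1]$, the function $\varphi$ is analytic in a neighborhood of $[0,2/e]$. By Lagrange inversion, the coefficient of $h^n$ in $e^{-\tau}$ is $-1/n$ times the coefficient of $\tau^{n-1}$ in $e^{(n-1)\tau}(1+\tau)^{-n}$. This gives
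$e^{-\tau}=1-h+\frac12h^2-\frac23h^3+\frac78h^4-\frac{22}{15}h^5+\dots$, and hence
\begin{equation}\label{series}
\Phi(z)=(z-k)^2-\frac{k^3}{3z}+\frac{k^4}{3z^2}-\frac{7k^5}{20z^3}+\frac{22k^6}{45z^4}+\dots
\end{equation}
Moreover, $2-\varphi''=2\tau(1-\tau)/(1+\tau-\tau^2)$ lies between $0$ and $2\tau e^{-\tau}\le2h$. Two integrations yield
\begin{equation}\label{Phibound}
0\le (z-k)^2-\Phi(z)\le\frac{k^3}{3z}.
\end{equation}

We call the black hole subextremal if $\Delta$ takes negative values, and denote the set of such $\lambda$ by $\mathcal P$. The function $\Delta/w$ decreases for $r\le k$, and $r^2/w\ge ek$. Therefore $\mathcal P$ is given by
\begin{equation}\label{domain}
\mu>ek/2,\qquad a^2<\Phi(\mu).
\end{equation}
Since $\Delta'=2w'(z(r)-\mu)$, the event horizon $r_+>k$ is a simple zero of $\Delta$ with $z(r_+)>\mu$, and $\Delta$ increases for $r\ge r_+$. By Eq.~(\ref{Phibound}), the Kerr--Sen black hole with the same $M$ and $a$ and with charge parameter $\sigma$ is subextremal as well.

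This Kerr--Sen black hole is the natural reference. In the coordinate $\varrho=r-k$,
\begin{equation}\label{firstorder}
w=\varrho+O(k^2),\qquad Z=\varrho^2+a^2+2\sigma\varrho+O(k^2),
\end{equation}
together with all derivatives, uniformly for $\varrho$ bounded away from zero. So to first order in $k$ the exterior metric depends on $b$ and $k$ only through their sum.

Throughout, $\lambda$ and $\bar\lambda$ range over an arbitrary fixed compact subset of $\mathcal P$, which may contain points with $k=0$, $b=0$ or $\theta_o=\pi/2$. The positive constants $C$ and $c$ depend only on this set. For any quantity $f$ we write $\delta f=f-\bar f$, and we put $k_*=\max(k,\bar k)$.

\section{Photon orbits and lensing coefficients}\label{Sec3}

Null geodesics of the metric (\ref{metric}) separate \cite{GKI}. For unit energy, angular momentum $L$ and separation constant $K$,
\begin{equation}
\dot r^2=\mathcal R=(Z-aL)^2-K\Delta,\qquad
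\dot\theta^2=\Theta=K-\Big(a\sin\theta-\frac{L}{\sin\theta}\Big)^2,\qquad
\dot\phi=\frac{a(Z-aL)}{\Delta}-a+\frac{L}{\sin^2\theta},
\end{equation}
where a dot is $\Sigma$ times the derivative with respect to the affine parameter. The celestial coordinates are $X=-L/\sin\theta_o$ and $Y=\pm\sqrt{\Theta(\theta_o)}$. In terms of them,
\begin{equation}\label{screen}
K=\rho^2\equiv(X+\alpha)^2+Y^2,\qquad Z-aL=N\equiv U(r)+y,\qquad U=r^2+\chi+2bw,\qquad y=\alpha(X+\alpha).
\end{equation}

The spherical photon orbits that border the shadow are critical points of $N/\sqrt\Delta$ with $N>0$. We label such an orbit by the number $v$ defined by $1+v=N/\Delta$. The condition for a critical point is $2U'=(1+v)\Delta'$, and $U'=2w'(z+b)$. Hence $v>1$ and
\begin{equation}\label{zv}
z=\mu+\frac{2M}{v-1},\qquad v^2-1=\frac{4M(z+b)}{(z-\mu)^2}.
\end{equation}
The constants of the orbit follow from
\begin{equation}\label{orbit}
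y_c=(1+v)\Delta-U,\qquad K=(1+v)^2\Delta,\qquad \Delta=(z-\mu)\Phi'-\Phi+a^2,\qquad U=\Delta+M\Phi'-\alpha^2 .
\end{equation}
Along the family $dK/dy_c=2(1+v)$. If $y_c$ is regarded as a function of the orbital radius, then for any fixed $y$
\begin{equation}\label{slope}
\frac{d}{dr}\frac{N}{\sqrt\Delta}=\frac{\Delta'}{2\Delta^{3/2}}\,\big[y_c(r)-y\big].
\end{equation}
Radial perturbations grow at the rate $\omega$, where $\omega^2=\mathcal R''/2=U'^2+\Delta[(1+v)U''-(1+v)^2\Delta''/2]$. Using Eqs.~(\ref{Phider}) and (\ref{zv}), we obtain
\begin{equation}\label{omega}
\omega^2=(1-zw'')\,\big[2(z+b)^2\Phi''-(v^2-1)\Delta\big].
\end{equation}
By Eq.~(\ref{slope}), $\omega^2$ has the sign of $y_c'(r)$. For $k=0$ we have $\Phi''=2$ and $\Delta<(z-\mu)^2$, so $\omega^2>4(z+b)(z-\mu)>0$. In that case $N/\sqrt\Delta$ has a single critical point, which is a nondegenerate minimum.

We consider two lensing coefficients. The first is the coefficient $p$ in the equatorial deflection angle $-p\log(L/L_m-1)+q+o(1)$ \cite{Bozza,GKI}, which equals $|\dot\phi|/\omega$ on the prograde or retrograde circular orbit. The second is the demagnification exponent $\gamma$ per half oscillation \cite{Johnson,GL} of the polar orbit $L=0$, which is visible at every inclination. They are
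\begin{equation}\label{pgamma}
p=\frac{|L+av|}{\omega}=\frac{(1+v)(\sqrt\Delta\pm a)}{\omega},\qquad
\gamma=\omega\int_0^\pi\frac{d\theta}{\sqrt{K-a^2\sin^2\theta}} .
\end{equation}
For the circular orbits we used $L-a=\pm(1+v)\sqrt\Delta$. This also gives $Z-a^2=(1+v)\sqrt\Delta(\sqrt\Delta\pm a)$, so $L+av\neq0$. For the polar orbit $K=Z^2/\Delta>a^2$. Thus both coefficients are finite and positive at $k=0$. The conditions $L=0$ and $K=(L-a)^2$ that select the orbits are nondegenerate there, because $aL=\alpha^2-y_c$, $y_c'>0$ and $d[K-(L-a)^2]/dL=-2(L+av)$.

Now we switch on $k$ at fixed $M$, $\alpha$, $\chi$ and $\sigma$. At fixed $v$, the quantities $z-k$, $z+b$ and $z-\mu$ do not depend on $k$. By Eq.~(\ref{series}), the quantities (\ref{orbit}) and the square bracket in Eq.~(\ref{omega}) therefore change only at order $k^3$. By the implicit function theorem, so does the label $v$ of each selected orbit. The only second-order change is in the factor $1-zw''$ of Eq.~(\ref{zr}). Consequently,
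\begin{equation}\label{lensexp}
p=p_0\Big(1+\frac{k^2}{2r_0^2}\Big)+O(k^3),\qquad \gamma=\gamma_0\Big(1-\frac{k^2}{2r_0^2}\Big)+O(k^3).
\end{equation}
Here $p_0$, $\gamma_0$ and the orbital radius $r_0$ belong to the Kerr--Sen black hole with charge parameter $\sigma$. Each remainder is $k^3$ times an analytic function of $(M,\alpha,\chi,\sigma,k)$.

\section{Black hole shadow and observables}\label{Sec4}

\subsection{The shadow as an intersection of discs}

A ray traced back from the observer reaches the horizon when $\mathcal R>0$ on $(r_+,\infty)$. The shadow is the closure of the set of such rays,
\begin{equation}\label{shadow}
\mathcal S(\lambda)=\big\{(X,Y):\ U(r)+y\ge\rho\sqrt{\Delta(r)}\ \text{ for all } r\ge r_+\big\}.
\end{equation}
Each condition in Eq.~(\ref{shadow}) defines a convex region bounded by a conic; such conics of fixed closest approach were studied for Kerr in Ref.~\cite{Wong}. With $X+\alpha=\rho\cos\psi$, the boundary is $1/\rho=\max_{r\ge r_+}(\sqrt\Delta-\alpha\cos\psi)/U$. Hence $\mathcal S$ is compact and convex, is symmetric under $Y\to-Y$, contains $(-\alpha,0)$ in its interior, and depends continuously on $\lambda$.

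On $\mathcal S$ we have $N(r_+)>0$. Indeed, $N(r_+)=0$ would force $\rho=0$, because $\sqrt\Delta$ vanishes only as a square root, and then $N=U>0$. It follows that the boundary is given by
\begin{equation}\label{Ky}
\rho^2=K(y)\equiv\min_{r>r_+}\frac{(U+y)^2}{\Delta}.
\end{equation}
The minimizing radii stay in a compact subset of $(r_+,\infty)$, locally uniformly in $\lambda$.

For any $r$ and any $v>1$, with $z$ given by Eq.~(\ref{zv}), direct expansion gives the identity
\begin{equation}\label{identity}
2(1+v)N-(1+v)^2\Delta-\rho^2=(v^2-1)\big(2zw-r^2-\chi\big)-(X-\alpha v)^2-Y^2 .
\end{equation}
Take a point of $\mathcal S$, and choose $r\ge r_+$ such that $(1+v)\sqrt\Delta=\rho$. The left side is then nonnegative by Eq.~(\ref{shadow}). By Eq.~(\ref{Phi}), the point satisfies $(X-\nu)^2+Y^2\le\mathcal D(\nu)$, where
\begin{equation}\label{D}
\mathcal D(\nu)=(v^2-1)\Big[\Phi\Big(\mu+\frac{2M}{v-1}\Big)-\chi\Big],\qquad \nu=\alpha v .
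\end{equation}
Next take a boundary point, and let $r$ be a minimizer in Eq.~(\ref{Ky}) with label $v$. Then the left side of Eq.~(\ref{identity}) vanishes and $z(r)=z$, so that $(X-\nu)^2+Y^2=\mathcal D(\nu)$. We call these $\nu$ the contact values. They lie in a compact subinterval of $(\alpha,\infty)$.

Thus $\mathcal S$ lies in every disc, and each of its boundary points lies on one of the circles. A segment from the interior of $\mathcal S$ to an exterior point leaves the corresponding disc where it crosses the boundary. We conclude that
\begin{equation}\label{discs}
\mathcal S(\lambda)=\bigcap_{\nu>\alpha}\big\{(X-\nu)^2+Y^2\le\mathcal D(\nu)\big\},
\end{equation}
and that the discs with contact values already give the whole intersection. For Kerr, $\mathcal D=M^2(v+1)^3/(v-1)-(v^2-1)\chi$.

Since $\Phi$ increases with $z$ and decreases with $k$, every disc shrinks when $b$ or $k$ increases. This proves, for all spins and inclinations, the trend seen in Ref.~\cite{GKI}. If $\mathcal D_0$ belongs to the Kerr--Sen black hole with charge parameter $\sigma$, then Eq.~(\ref{Phibound}) gives
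\begin{equation}\label{cubiclaw}
0\le\mathcal D_0(\nu)-\mathcal D(\nu)\le\frac{(v^2-1)\,k^3}{3z}.
\end{equation}
The shadow therefore distinguishes $k$ from $b$ only at third order, one order later than the lensing coefficients.

Nearby discs give nearby shadows. Suppose that, after a horizontal translation, the radii of two families differ by at most $\eta$ on an interval containing the contact values of both. Let the first shadow contain a disc of radius $\rho_0$. Contract the second shadow toward the center of that disc by the factor $\rho_0/(\rho_0+\eta)$. By the triangle inequality, the result lies in every disc of the first family on that interval, and hence in the first shadow. The same holds with the roles exchanged, so
\begin{equation}\label{forward}
\text{the Hausdorff distance between the two shadows is at most } C\eta .
\end{equation}

\subsection{Shadow observables}

At a contact value, $\mathcal D(\nu)$ is the squared distance from $(\nu,0)$ to the farthest point of the shadow. It can thus be measured, and it changes by $O(\varepsilon)$ when the shadow changes by $\varepsilon$ in Hausdorff distance.

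We need intervals of contact values that persist when $\lambda$ varies. The disc inequality has the form $\rho^2\le2(1+v)y+\text{const}$. Hence each minimizer in Eq.~(\ref{Ky}) gives a supporting line of slope $2(1+v)$ to the graph of $K(y)$, over the range of $y$ covered by the shadow. The slope determines $r$, and therefore $y=y_c(r)$. It follows that $K$ is strictly concave, and that the minimizer is unique wherever $K$ is differentiable.

Call a boundary point with $Y\ne0$ regular if $K$ is differentiable at its $y$, and $y$ is not a critical value of the nonconstant analytic function $y_c(r)$. This excludes only countably many points. At a regular point the minimum is unique and, by Eq.~(\ref{slope}), nondegenerate. It therefore persists for nearby $y$ and $\lambda$, and moves with $y$ at nonzero speed. So a fixed interval around its $\nu$ consists of contact values for all nearby $\lambda$. Geometrically, $\nu$ is where the normal to the contour meets the $X$ axis. If two shadows coincide after a horizontal translation or a reflection in a vertical line, we can choose a point that is regular for both, and so obtain a common interval of contact values.

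To define the observables, put $x=\nu-\alpha$ and introduce the reduced parameters
\begin{equation}
\ell=2M\alpha,\qquad \beta=\frac b\ell,\qquad \kappa=\frac k\ell,\qquad s=\beta+\kappa,\qquad u=\frac{\chi}{\ell^2}.
\end{equation}
Equation~(\ref{D}) becomes
\begin{equation}\label{xD}
\mathcal D=\frac{\Lambda}{x}\Big(1+\frac{x}{2\alpha}\Big)\Big[\Big(1+\frac{\mu x}{\ell}\Big)^2\varphi\Big(\frac{kx}{\ell+\mu x}\Big)-ux^2\Big],\qquad \Lambda=8M^2\alpha .
\end{equation}
By Eq.~(\ref{domain}), $x\mathcal D$ is jointly analytic in $x$ and $\lambda$ near every $x\ge0$. So $\mathcal D$ is analytic for $\nu>\alpha$ and has a simple pole at $\nu=\alpha$ with residue $\Lambda$.

With $\hat z=z/\ell=1/x+1/(2\alpha)-\beta$, we can also write $\mathcal D=\Lambda x^2(\hat z+\beta)[\hat z^2\varphi(\kappa/\hat z)-u]$. By Eq.~(\ref{series}),
\begin{equation}
\frac{\mathcal D}{\Lambda x^2}=(\hat z+\beta)\big[(\hat z-\kappa)^2-u\big]-\frac{\kappa^3}{3}
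+\frac{\kappa^3(\kappa-\beta)}{3\hat z}+\frac{\kappa^4}{\hat z^2}\Big(\frac\beta3-\frac{7\kappa}{20}\Big)+\frac{\kappa^5}{\hat z^3}\Big(\frac{22\kappa}{45}-\frac{7\beta}{20}\Big)+\dots
\end{equation}
The shift $\hat z=\zeta+(2\kappa-\beta)/3$ removes the quadratic term and gives, for small $x$,
\begin{equation}\label{normal}
\mathcal D=\Lambda x^2\Big[\zeta^3+E_2\zeta+E_3+\sum_{n\ge1}\frac{T_n}{\zeta^{n}}\Big],\qquad \zeta=\frac1x+\zeta_0,
\end{equation}
where
\begin{equation}\label{E}
\zeta_0=\frac{1}{2\alpha}-\frac{2s}{3},\qquad E_2=-\frac{s^2}{3}-u,\qquad E_3=\frac{2s^3}{27}-\frac{2su}{3}-\frac{\kappa^3}{3}.
\end{equation}
Each $T_n$ is a homogeneous polynomial of degree $n+3$ in $\beta$ and $\kappa$ alone. The first three are
\begin{align}
T_1&=-\tfrac13\kappa^3(\beta-\kappa),\nonumber\\
T_2&=-\tfrac1{180}\kappa^3\big(20\beta^2-120\beta\kappa+103\kappa^2\big),\label{T}\\
T_3&=-\tfrac1{540}\kappa^3\big(20\beta^3-220\beta^2\kappa+715\beta\kappa^2-596\kappa^3\big).\nonumber
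\end{align}
Eliminating $u$ from Eq.~(\ref{E}), we get
\begin{equation}\label{cubic}
\kappa^3=\tfrac89s^3+2E_2s-3E_3 .
\end{equation}
Our seven observables are $\mathcal I=(\Lambda,\zeta_0,E_2,E_3,T_1,T_2,T_3)$. They are polynomials in $1/\Lambda$ and the first seven Laurent coefficients of $\mathcal D$ at its pole.

\subsection{Stability of the observables}

Let $\varepsilon$ be the least Hausdorff distance between $\mathcal S(\lambda)$ and a congruent copy of $\mathcal S(\bar\lambda)$. We show that $\varepsilon$ controls $\delta\mathcal I$. By compactness it is enough to work near a pair $(\lambda_0,\bar\lambda_0)$ with congruent shadows, since $\varepsilon$ is bounded below near any other pair.

\emph{Alignment.} No shadow is the image of a shadow under a reflection $X\to X_0-X$. Otherwise $\mathcal D(\nu)=\bar{\mathcal D}(X_0-\nu)$ on a common interval of contact values, and hence on all of $(\alpha,X_0-\bar\alpha)$. At the right endpoint the right side diverges while the left side is finite.

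No shadow has a rotational symmetry either. A half turn, combined with $Y\to-Y$, would give the reflection just excluded. A symmetry of higher order has its center on the $X$ axis, and at least three points of the shadow would be farthest from that center. But along the contour the squared distance from a point of the axis is $K(y)$ plus a linear function of $X$. It is strictly concave in $X$, so at most two points are farthest.

Let $H_n$ and $\bar H_n$ be the Fourier coefficients of the support functions of the two shadows. They are real by the symmetry $Y\to-Y$, and for $n\ge2$ they are invariant under translations. By the same symmetry, the best alignment can be taken to be a rotation through an angle $\vartheta$ followed by a translation. The Hausdorff distance of convex sets is the uniform distance of their support functions. Hence $|H_n-e^{-in\vartheta}\bar H_n|\le\varepsilon$ for $n\ge2$, and so $|\bar H_n\sin n\vartheta|\le\varepsilon$.

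Since $\mathcal S(\bar\lambda_0)$ has no rotational symmetry, there are finitely many $n\ge2$, with greatest common divisor one, for which its coefficients are nonzero. These coefficients stay away from zero near $\bar\lambda_0$. Taking an integer combination of the angles $n\vartheta$, we find that $\vartheta$ is within $C\varepsilon$ of $0$ or $\pi$. The second case is impossible near $(\lambda_0,\bar\lambda_0)$, because in the limit it gives an excluded reflection. So the rotation can be dropped at a cost $C\varepsilon$. A vertical translation is removed at no cost by averaging the difference of the support functions with its mirror image. There is thus a number $X_0$ such that $\mathcal S(\lambda)$ and $\mathcal S(\bar\lambda)+(X_0,0)$ are within $C\varepsilon$ of each other.

\emph{Continuation to the pole.} In general, analytic continuation is unstable. For a finite-dimensional analytic family, however, there is a Bernstein-type inequality of the kind studied in Refs.~\cite{FN,RY}. Let $G(\varpi,\nu)$ be holomorphic for $\varpi$ near a real point $\varpi_0$ and for $\nu$ in a connected open set $\Omega$. Let $I\subset\Omega$ be a compact real interval of positive length, and let $\mathcal C\subset\Omega$ be a circle. Then, for all real $\varpi$ near $\varpi_0$,
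\begin{equation}\label{bernstein}
\max_{\mathcal C}|G(\varpi,\cdot)|\le C\max_I|G(\varpi,\cdot)| .
\end{equation}
To prove this, note that both maxima are subanalytic functions of $\varpi$ \cite{BM}. If Eq.~(\ref{bernstein}) fails, the subanalytic set of pairs $(\varpi,\eta)$ with $\eta>0$ and $\max_I|G|<\eta\max_{\mathcal C}|G|$ accumulates at $(\varpi_0,0)$. The curve selection lemma \cite{Hironaka} states that every point in the closure of a subanalytic set is the endpoint of a real analytic arc that otherwise lies in the set. Along such an arc $(\varpi(t),\eta(t))$ we have $G=t^n[G_n(\nu)+O(t)]$ uniformly on $I\cup\mathcal C$, with $G_n$ holomorphic on $\Omega$ and not identically zero. Since $G_n$ cannot vanish on all of $I$, the ratio $\max_I|G|/\max_{\mathcal C}|G|$ is bounded below as $t\to0$. This contradicts $\eta(t)\to0$.

We apply this with $\varpi=(\lambda,\bar\lambda,X_0)$, near a point $\varpi_0$ at which the translated shadows coincide. On a common interval $I$ of contact values, the function
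\begin{equation}
F(\nu)=\mathcal D(\nu)-\bar{\mathcal D}(\nu-X_0)
\end{equation}
is $O(\varepsilon)$. At $\varpi_0$ it vanishes on $I$, so by continuation to the left the two poles coincide there. By Eq.~(\ref{xD}), the function $G=(\nu-\alpha)(\nu-X_0-\bar\alpha)F$ is holomorphic for $\varpi$ near $\varpi_0$ and $\nu$ in a fixed neighborhood $\Omega$ of the segment from this common pole to the right end of $I$. Let $\mathcal C$ be a small fixed circle around that pole. Equation~(\ref{bernstein}) gives $F=O(\varepsilon)$ on $\mathcal C$.

Integrating $F$ and $(\nu-\alpha)F$ around $\mathcal C$, we find $\delta\Lambda=O(\varepsilon)$ and $\bar\Lambda(\bar\alpha+X_0-\alpha)=O(\varepsilon)$. We may therefore change $X_0$ by $O(\varepsilon)$ so that the two poles coincide exactly, and $F$ remains $O(\varepsilon)$ on $\mathcal C$. By Cauchy's formula, each Laurent coefficient of $\mathcal D$ then differs from that of $\bar{\mathcal D}$ by $O(\varepsilon)$. We have proved that
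\begin{equation}\label{stable}
|\delta\mathcal I|\le C\varepsilon .
\end{equation}

\section{Parameter estimation}\label{Sec5}

\subsection{Estimation from the shadow alone}

We first show that $T=(T_1,T_2,T_3)$ determines $\beta\ge0$ and $\kappa>0$. With $m=\beta/\kappa-1\ge-1$, Eq.~(\ref{T}) gives
\begin{equation}
T_1=-\frac{\kappa^4m}{3},\qquad T_2=-\frac{\kappa^5(20m^2-80m+3)}{180},\qquad T_1T_3-T_2^2=\frac{\kappa^{10}(60m^2-380m-3)}{10800}.
\end{equation}
If $T_1=0$, then $m=0$ and $T_2=-\kappa^5/60$ fixes $\kappa$. Otherwise $T_1$ gives the sign of $m$, and $T$ determines
\begin{equation}
P(m)=-\frac{180\,T_2}{|3T_1|^{5/4}}=\frac{20m^2-80m+3}{|m|^{5/4}},\qquad
Q(m)=\frac{10800\,(T_1T_3-T_2^2)}{|3T_1|^{5/2}}=\frac{60m^2-380m-3}{|m|^{5/2}}.
\end{equation}
Their derivatives are
\begin{equation}
P'=\frac{5(6m-1)(2m+3)}{4m|m|^{5/4}},\qquad Q'=\frac{30m(19-m)+15/2}{m|m|^{5/2}} .
\end{equation}
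Thus $P$ is strictly monotone on each of the intervals $[-1,0)$, $(0,1/6]$ and $[1/6,\infty)$. The function $Q$ increases on $(0,19]$ and is positive for $m\ge19$, whereas $Q(1/6)<0$. So for $m>0$ the sign of $Q-Q(1/6)$ is the sign of $m-1/6$. Hence $T$ selects the interval, $P$ gives $m$, and $T_1$ gives $\kappa$.

The map $(\beta,\kappa)\mapsto T$ also has rank two for $\kappa>0$. For $m\ne0$ this holds because $\partial T_1/\partial\kappa\ne0$ at fixed $m$, and $P'$ and $Q'$ have no common zero. At $m=0$ the Jacobian of $(T_1,T_2)$ with respect to $(\kappa,m)$ is $-\kappa^8/36$.

We next control the degeneration as $\kappa\to0$. Let $\kappa_*=\max(\kappa,\bar\kappa)$ and $\mathcal E=\sum_{n=1}^3|\delta T_n|$. We claim that on bounded subsets of $\beta,\kappa\ge0$,
\begin{equation}\label{algebraic}
\kappa_*^5\,\big(|\delta\beta|+|\delta\kappa|\big)\le C\mathcal E .
\end{equation}
The left side is homogeneous of degree six, and $T_1$, $T_2$, $T_3$ have degrees at most six. We may therefore rescale so that the largest of $\beta,\kappa,\bar\beta,\bar\kappa$ equals one. Suppose that the ratio of $\mathcal E$ to the left side tends to zero along a convergent sequence of pairs. Then $T$ takes the same value at the two limit points.

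If either limit has $\kappa>0$, this common value is nonzero. Both limits then have $\kappa>0$, and they coincide by injectivity. The rank condition gives $|\delta\beta|+|\delta\kappa|\le C\mathcal E$, a contradiction. So $\kappa,\bar\kappa\to0$, and we may assume that $\beta\to1$. There are two cases.

(i) The limit of $\bar\beta$ is positive. Put $G_1=T_2/T_1$ and $G_2=(-T_1)^{1/3}$. Near the segment $\kappa=0$, $0<\beta\le1$, these are analytic functions, with $G_1=\beta/3+O(\kappa)$ and $G_2=\kappa[(\beta-\kappa)/3]^{1/3}$. The map $(G_1,G_2)$ is injective on this segment and has nonzero Jacobian there. So $|\delta\beta|+|\delta\kappa|\le C(|\delta G_1|+|\delta G_2|)$ along the sequence. From $T_2=G_1T_1$ and $T_1=-G_2^3$ we get $\kappa_*^3|\delta G_1|\le C\mathcal E$ and $\kappa_*^2|\delta G_2|\le C\mathcal E$. Hence $\kappa_*^3(|\delta\beta|+|\delta\kappa|)\le C\mathcal E$, a contradiction.

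(ii) The limit of $\bar\beta$ is zero, so that $\bar s=\bar\beta+\bar\kappa\to0$. The polynomials $T_1/\kappa^3$ and $T_2/\kappa^3$ have no common zero other than the origin. Equation~(\ref{T}) therefore gives
\begin{equation}
|\bar T_1|+|\bar T_2|\ge c\,\bar\kappa^3\bar s^2,\qquad |\bar T_3|\le C\bar\kappa^3\bar s^3,\qquad |T_1|+|T_2|\le C\kappa^3,\qquad |T_3|\ge c\,\kappa^3 .
\end{equation}
It follows that $\kappa^3\le C(\mathcal E+\bar\kappa^3\bar s^3)$ and $\bar\kappa^3\bar s^2\le C(\mathcal E+\kappa^3)$. Since $\bar s\to0$, these imply $\bar\kappa^3\bar s^2\le C\mathcal E$ and $\kappa^3\le C\mathcal E$. Thus $\kappa_*^5\le C\mathcal E$, which is again a contradiction. This proves Eq.~(\ref{algebraic}).

Once $\beta$ and $\kappa$ are known, the physical parameters follow from
\begin{equation}\label{recover}
\frac1{2\alpha}=\zeta_0+\frac{2s}{3},\qquad M^2=\frac{\Lambda}{8\alpha},\qquad \chi=-\ell^2\Big(E_2+\frac{s^2}{3}\Big),\qquad b=\ell\beta,\qquad k=\ell\kappa .
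\end{equation}
These relations are Lipschitz on our compact set, and $\kappa_*$ is comparable to $k_*$. Combining them with Eqs.~(\ref{stable}) and (\ref{algebraic}), and using $|\delta k|\le k_*$, we arrive at the main result.

\emph{For every compact subset of $\mathcal P$ there is a constant $C$ such that any two black holes in it satisfy}
\begin{equation}\label{main}
k_*^5\,|\lambda-\bar\lambda|\le C\varepsilon,\qquad |k-\bar k|\le C\varepsilon^{1/6}.
\end{equation}
\emph{In particular, if $k>0$, no other member of $\mathcal P$ casts a congruent shadow.}

For $k=0$ the shadow still reveals that $k$ vanishes. It then leaves at most three candidates for $s$, the roots of Eq.~(\ref{cubic}).

\subsection{Known mass and strong lensing}

If $M$ is known, as in Ref.~\cite{GKI}, the first four observables suffice. Equations~(\ref{E}) and (\ref{cubic}) give the closed formulas
\begin{equation}\label{closed}
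\alpha=\frac{\Lambda}{8M^2},\qquad s=\frac32\Big(\frac1{2\alpha}-\zeta_0\Big),\qquad u=-E_2-\frac{s^2}{3},\qquad \kappa^3=\frac89s^3+2E_2s-3E_3 .
\end{equation}
They determine the spin, the inclination, $b$ and $k$ on all of $\mathcal P$, including $k=0$. By Eq.~(\ref{stable}),
\begin{equation}\label{mass}
|\delta\alpha|+|\delta\chi|+|\delta\sigma|+|\delta(k^3)|\le C\big(\varepsilon+|\delta M|\big),\qquad\text{and so}\qquad |\delta k|\le C\big(\varepsilon+|\delta M|\big)^{1/3}.
\end{equation}

Let $\Gamma$ be one of the lensing coefficients (\ref{pgamma}). For small $k$, Eq.~(\ref{lensexp}) reads $\Gamma=\Gamma_0+k^2\Gamma_2+k^3\Gamma_3$. Here $\Gamma_0$ and $\Gamma_2\neq0$ are analytic in $(M,\alpha,\chi,\sigma)$, and $k^3\Gamma_3$ is a Lipschitz function of these variables and $k^3$. By Eq.~(\ref{mass}), $\delta\Gamma=\Gamma_2\,\delta(k^2)+O(\varepsilon+|\delta M|)$ when $k_*$ is small. When $k_*$ is not small we do not need $\Gamma$, because $|\delta(k^2)|\le|\delta(k^3)|/k_*$. In both cases
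\begin{equation}\label{lens}
|\delta k|^2\le|\delta(k^2)|\le C\big(\varepsilon+|\delta M|+|\delta\Gamma|\big).
\end{equation}

More can be said in a small neighborhood of a Kerr black hole with $\theta_o<\pi/2$. The derivative of the right side of Eq.~(\ref{cubic}) with respect to $s$ is $2(s^2-u)$, which stays away from zero there. Hence $|\delta s|\le C(\varepsilon+|\delta(\kappa^3)|)$, and Eq.~(\ref{recover}) gives the same bound for $\delta M$, $\delta\alpha$, $\delta\chi$ and $\delta\sigma$. Now $|\delta(\kappa^3)|^2\le9\kappa_*^5|\delta\kappa|\le C\varepsilon$ by Eq.~(\ref{algebraic}). So in this neighborhood the shadow alone gives
\begin{equation}\label{local}
|\delta M|+|\delta\alpha|+|\delta\chi|+|\delta\sigma|\le C\varepsilon^{1/2},\qquad |\delta b|\le C\varepsilon^{1/6}.
\end{equation}

\subsection{Optimality of the exponents}

Fix a rotating Kerr black hole, and compare the two deformations $(b,k)=(0,t)$ and $(t,0)$ at the same $M$, $a$ and $\theta_o$. They have $\delta k=t$ and $\delta M=0$. Equations~(\ref{cubiclaw}) and (\ref{forward}) give $\varepsilon=O(t^3)$, and Eq.~(\ref{lensexp}) gives $\delta\Gamma=O(t^2)$. So the exponents $1/3$ and $1/2$ in Eqs.~(\ref{mass}) and (\ref{lens}) are optimal. By Eq.~(\ref{firstorder}) the two exterior metrics themselves differ by $O(t^2)$. No observable that depends Lipschitz continuously on the exterior metric and finitely many of its derivatives can therefore give an exponent above $1/2$.

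The exponent $1/6$ arises because $T_1$ and $T_2$ alone do not separate black holes with the same $s$. At $\beta=1-f$ and $\kappa=f$, Eq.~(\ref{T}) gives
\begin{equation}
T_1=\frac{f^3(2f-1)}{3},\qquad V\equiv T_2-\frac{T_1}{3}=\frac{f^4(40-81f)}{60}.
\end{equation}
The function $T_1$ decreases on $[0,3/8]$, increases on $[3/8,1/2]$, and vanishes at $0$ and $1/2$. Each $f_1\in[0,3/8)$ therefore has a unique partner $f_2\in(3/8,1/2]$ with the same $T_1$, and $f_2$ depends continuously on $f_1$. At $f_1=0$ we have $V(f_2)-V(f_1)=-1/1920<0$. On the other hand, $V$ increases on $[0,32/81]$ and $32/81>3/8$, so $V(f_2)-V(f_1)>0$ when $f_1$ is close to $3/8$. By continuity there exist
\begin{equation}\label{node}
0<f_1<\tfrac38<f_2<\tfrac12
\end{equation}
at which both $T_1$ and $T_2$ take equal values.

Now fix a Kerr black hole $(M,\alpha,\chi,0,0)$ with $\chi>0$. For small $t>0$, let $\lambda$ have these $M$, $\alpha$ and $\chi$, together with $s=t$ and $\kappa=f_1t$. We construct $\bar\lambda$ with $\bar\kappa=f_2t$ and with exactly the same $\Lambda$, $\zeta_0$, $E_2$ and $E_3$. Since $u>0$, Eq.~(\ref{cubic}) with $\kappa$ replaced by $\bar\kappa$ has a simple root
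\begin{equation}\label{sbar}
\bar s=t-\frac{f_2^3-f_1^3}{2u}\,t^3+o(t^3).
\end{equation}
We put $\bar\beta=\bar s-\bar\kappa>0$ and define $\bar\lambda$ by Eq.~(\ref{recover}). Both $\lambda$ and $\bar\lambda$ lie in $\mathcal P$ and tend to the chosen Kerr black hole as $t\to0$.

Since $\bar\beta=(1-f_2)t+O(t^3)$, the choice (\ref{node}) and homogeneity give $\delta T_1=O(t^6)$ and $\delta T_2=O(t^7)$. For $x>0$ the variable $\zeta$ exceeds $\zeta_0$, which is close to $1/(2\alpha)$. So for small $t$ the series (\ref{normal}) converges uniformly, and its terms with $n\ge3$ sum to $O(t^6)$. The two functions $\mathcal D$ thus differ by $O(t^6)$ on compact intervals of $x>0$. After the translation that aligns their poles, Eq.~(\ref{forward}) gives
\begin{equation}\label{sharp}
\varepsilon=O(t^6),\qquad\text{whereas}\qquad |\delta k|\ge ct,\quad |\delta b|\ge ct,\quad k_*\ge ct .
\end{equation}
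By Eqs.~(\ref{recover}) and (\ref{sbar}), we also have $|\delta M|\ge ct^3$.

Every neighborhood of an edge-on Kerr black hole contains Kerr black holes with $\chi>0$. \emph{Hence, in every neighborhood of every rotating Kerr black hole in $\mathcal P$, neither the power $5$ nor the exponent $1/6$ in Eq.~(\ref{main}) can be improved.} The same pair shows that both exponents in Eq.~(\ref{local}) are optimal. Table~\ref{table} collects the results for $k$.

\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
Data, each known to accuracy $\varepsilon$\qquad & \quad Optimal error in $k$\quad & \quad Equation\\
\hline
Shadow & $\varepsilon^{1/6}$ & (\ref{main})\\
Shadow and mass & $\varepsilon^{1/3}$ & (\ref{mass})\\
Shadow, mass and $p$ or $\gamma$ & $\varepsilon^{1/2}$ & (\ref{lens})\\
\hline\hline
\end{tabular}
\caption{Worst-case error in $k$, up to a constant, on a compact subset of $\mathcal P$ that contains a neighborhood of a Kerr black hole. On compact sets with $k>0$, the shadow alone determines $\lambda$ with error $O(\varepsilon)$.}\label{table}
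\end{table}

\subsection{Application to M87*}

The disc $v=2$ in Eq.~(\ref{discs}) has $\mathcal D\le3(3M-\sigma)^2$ by Eq.~(\ref{Phibound}). The diameter $\theta_d=2\sqrt{A/\pi}$ of a shadow of area $A$ therefore obeys
\begin{equation}
\theta_d\le2\sqrt3\,(3M-b-k)
\end{equation}
for every spin and inclination. As in Ref.~\cite{GKI}, let us identify $\theta_d$ with the measured $42\pm3\,\mu$as \cite{EHT}, and take a mass of $6.5\times10^9M_\odot$ at $16.8$~Mpc as exact, so that $M=3.82\,\mu$as. Then $\theta_d\ge39\,\mu$as requires $b+k<0.06M$. Within this range, Eq.~(\ref{cubiclaw}) shows that trading $b$ for $k$ changes the radius of this disc by less than two parts in $10^6$.

The cubic law can be checked by hand against Ref.~\cite{GKI}, which reports maximal diameters of $35.3461\,\mu$as for $b=0.3M$ and $35.3355\,\mu$as for $k=0.3M$. These differ by $3.0$ parts in $10^4$. As $a\to0$ the discs become concentric, and the squared shadow radius is $\min_v\mathcal D$. For the Kerr--Sen black hole with $b=0.3M$, the minimum is $21.49M^2$ and occurs at $z+b=2.584M$, where $v^2-1=4.120$. At the same $v$, Eq.~(\ref{series}) with $b=0$ and $k=0.3M$ gives $(z-k)^2-\Phi\simeq0.00312M^2$. The relative decrease of the radius is then $4.120\times0.00312/(2\times21.49)\simeq3.0\times10^{-4}$, in agreement.

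\section{Conclusions}\label{Sec6}

A test of a nonsingular black hole model must distinguish its regularization parameter from the mass, spin, charge and viewing angle. We have determined how well the shadow of a nonsingular Kerr--Sen black hole can do this. The shadow is an intersection of discs, and the Laurent coefficients of their squared radii are stable observables. For $k>0$ they fix all five parameters. This extends the numerical two-parameter estimation of Ref.~\cite{GKI} to a proof of global uniqueness with an error estimate.

The estimate is sharp, and it shows that uniqueness does not imply precision. Near the Kerr limit the error in $k$ scales in the worst case as $\varepsilon^{1/6}$, so halving it requires a contour $64$ times more accurate. With the mass known the factor is $8$, and with one lensing coefficient in addition it is $4$. The limitation applies to every shadow observable that is Lipschitz in the Hausdorff distance, including the area and the oblateness.

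Our results concern the whole ideal contour and not the emission ring. The constants come from compactness arguments and are not explicit, and we make no claim of uniformity as $a\sin\theta_o\to0$ or at extremality. Their dependence on these limits is the natural next question. It would also be of interest to find the optimal exponents for other regular black holes, since the identity (\ref{identity}) holds for any function $w(r)$.

\end{document}
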